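\documentclass[doublecol]{epl2}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\half}{\tfrac12}

\title{Composition forces quantum degrees of incompatibility in probabilistic physical theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Composition forces incompatibility}
\institute{}

\abstract{
The joint measurability region of a probabilistic theory records how much noise makes any two of its observables compatible. For quantum theory this region is known to be the smallest possible one, and to be a quarter disk if only binary observables are admitted. We show that the first property holds in every theory that is closed under composition and contains a finite-dimensional non-classical system, however close to classical that system is. For binary observables the quantum region turns out to be an upper bound. If the state space of the system is centrally symmetric or has a $C^2$ boundary, the binary region of the theory lies inside the quarter disk. If the state space is a polytope, the binary region is the smallest possible one. Among these theories, quantum theory thus has the least incompatible binary observables.
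}

\begin{document}
\maketitle

Several features once regarded as hallmarks of quantum theory are now known to be shared by all non-classical probabilistic theories \cite{Barrett}. Examples are the impossibility of broadcasting \cite{BBLW} and the possibility of entanglement \cite{ALPP}. What remains characteristic of quantum theory is often the amount in which such a feature is present.

Incompatibility is a case in point. Busch, Heinosaari, Schultz and Stevens \cite{BHSS} quantified it by a joint measurability region $J_{PT}$, and proved that this region is as small for quantum theory as it can be for any theory. For binary observables they found a larger quantum region, a quarter disk, while a square state space still gives the minimum. They closed by suggesting that quantum theory might be the least incompatible of the theories with maximally incompatible observables.

Later work has mostly treated one system at a time. Maximal incompatibility cannot occur in a finite-dimensional quantum system \cite{HSTZ}. Every state space other than a simplex has incompatible binary observables \cite{Plavala}, but they may be very nearly compatible. A maximally incompatible binary pair requires a suitably placed parallelogram, and in the plane the state space must itself be one \cite{JP}. For centrally symmetric state spaces the problem is one of tensor norms \cite{BJN}, and the estimates of \cite{ALPSW} cover the case of equal noise on both observables. As for many copies, Janotta {\em et al.} \cite{JGBB} showed that regular polygons with an even number of vertices allow the distillation of PR boxes. In contrast, their maximally entangled states of two odd polygons obey Tsirelson's bound.

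We demonstrate that the possibility of combining systems removes the dependence on how strongly non-classical a single system is. The main theorem of \cite{BHSS} then extends from quantum theory to every theory with a finite-dimensional non-classical system. We also confirm the closing suggestion of \cite{BHSS} at the level of binary observables, for all polytopes and all centrally symmetric or $C^2$ state spaces. Without composition the suggestion is false.

We work in the framework of \cite{BHSS}, to which we add one requirement, (iii).

(i) The states of a system form a convex set $K$. We place $K$ in its linear span $V$ so that a linear functional $u$ equals $1$ on $K$, and write $x\geq0$ if $x$ belongs to the cone $C$ generated by $K$. Affine functions on $K$ extend to linear functionals on $V$.

(ii) An effect is an affine function $e$ with $0\leq e\leq u$ on $K$. Every finite family of effects with sum $u$ is an observable.

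(iii) The theory is \emph{closed under composition}. This means that for any two systems there is a third, together with bilinear products $x\otimes x'$ of vectors and $f\otimes f'$ of bounded affine functions. Products of states are states, products of nonnegative functions are nonnegative, $u\otimes u=u$, and
\begin{equation*}
(f\otimes f')(x\otimes x')=f(x)f'(x') .
\end{equation*}

Requirement (iii) only says that systems can be prepared and measured independently. It is met by quantum theory and by the minimal and maximal tensor products. Neither entangled states nor local tomography are assumed. We call a system \emph{non-classical} if $K$ is compact, finite dimensional and not a simplex.

Two observables are jointly measurable if they are the marginals of one observable, and an observable is trivial if its effects are multiples of $u$. A point $(\lambda,\mu)\in[0,1]^2$ belongs to $J_{PT}$ if, for all observables $A,B$ of any system, there are trivial observables $T_1,T_2$ such that $\lambda A+(1-\lambda)T_1$ and $\mu B+(1-\mu)T_2$ are jointly measurable. Restricting $A$ and $B$ to two outcomes defines $J^{(2)}_{PT}$. It is shown in \cite{BHSS} that
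\begin{equation*}
\triangle\equiv\{(\lambda,\mu)\in[0,1]^2:\lambda+\mu\leq1\}\subseteq J_{PT}\subseteq J^{(2)}_{PT}
\end{equation*}
for every theory, and that in quantum theory $J_{QT}=\triangle$ and
\begin{equation*}
J^{(2)}_{QT}=\{(\lambda,\mu)\in[0,1]^2:\lambda^2+\mu^2\leq1\}.
\end{equation*}

We identify a binary observable, with outcomes $\pm1$, with its expectation $F$. This is an arbitrary affine function with $-u\leq F\leq u$. Any non-classical system has two states $r_\pm$ and a binary observable $R$ with $R(r_\pm)=\pm1$, obtained by rescaling a nonconstant affine function. Copies of the system can therefore serve as classical registers.

\begin{theorem}\label{th:all}
If PT is closed under composition and contains a non-classical system, then $J_{PT}=\triangle$.
\end{theorem}

The idea is to spread the noise over the positions of a large register until it is harmless in one of them. A similar dilution of noise is known for quantum observables \cite{DFK}.

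\begin{proof}[Proof of Theorem \ref{th:all}]
Let $K$ be the non-classical state space. Suppose that $(\lambda,\mu)\in J_{PT}$ and $\lambda+\mu\geq1+\epsilon$, where $0<\epsilon<1$. For arbitrarily large $n$, products of $r_\pm$ and of the effects $\half(u\pm R)$ give states $r_1,\dots,r_n$ and an observable $E$ with $E_i(r_j)=\delta_{ij}$.

Let $A,B$ be observables on $K$. Mix the observables $(A_a\otimes E_i)$ and $(B_b\otimes E_j)$ with trivial observables, using the weights $\lambda$ and $\mu$, so that they have a joint observable $M$. For some label $i$, the two trivial observables together give probability at most $2/n$ to outcomes carrying that label. Put
\begin{equation*}
G_{ab}(s)=M_{(a,i),(b,i)}(s\otimes r_i).
\end{equation*}
Then $\sum_bG_{ab}\leq A_a+\frac2nu$ and $\sum_aG_{ab}\leq B_b+\frac2nu$. In the state $s\otimes r_i$ the two outcomes of $M$ carry the label $i$ with probabilities at least $\lambda$ and $\mu$, so both do with probability at least $\epsilon$. The effects on $K$ form a compact set, and letting $n\to\infty$ we obtain effects with
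\begin{equation}\label{eq:lossy}
\sum_bG_{ab}\leq A_a,\quad\sum_aG_{ab}\leq B_b,\quad\sum_{a,b}G_{ab}\geq\epsilon u .
\end{equation}

Call an effect indecomposable if it lies on an extreme ray of the cone of nonnegative affine functions. Call an observable fine if all its effects are indecomposable. Fix an indecomposable $e$ with $\max_Ke=1$. For a finite family $A$ of indecomposable effects, let $m(A)e$ be the sum of the members proportional to $e$. On fine observables $0\leq m\leq1$, and the value $1$ is reached by decomposing $u-e$. Let $m_0$ be the infimum.

Apply \eqref{eq:lossy} to fine observables $A,B$ with $m(A)=1$. Each nonzero $G_{ab}$ is a multiple of both $A_a$ and $B_b$. The families $A'_a=A_a-\sum_bG_{ab}$ and $B'_b=B_b-\sum_aG_{ab}$ thus consist of indecomposable effects, and $m(A')-m(B')=1-m(B)$. They have the same sum $h\leq(1-\epsilon)u$. Append to both the same decomposition of $(1-\epsilon)u-h$ into indecomposable effects, and divide by $1-\epsilon$. This yields two fine observables, whence
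\begin{equation*}
1-m(B)\leq(1-\epsilon)(1-m_0).
\end{equation*}
As $B$ is arbitrary, $m_0=1$.

A fine observable therefore contains every indecomposable effect of maximum $1$ with full weight. So there are only finitely many such effects $e_j$, and $\sum_je_j=u$. States $t_j$ with $e_j(t_j)=1$ satisfy $e_i(t_j)=\delta_{ij}$, which makes the $e_j$ linearly independent. Hence $K$ is a simplex, a contradiction.
\end{proof}

The region $J_{PT}$ thus cannot tell these theories apart, and we turn to binary observables.

\begin{theorem}\label{th:binary}
Let PT be closed under composition and contain a non-classical system with state space $K$.

(a) If $K$ is a polytope, then $J^{(2)}_{PT}=\triangle$.

(b) If $K$ is centrally symmetric, or has a $C^2$ boundary, then $J^{(2)}_{PT}\subseteq J^{(2)}_{QT}$.
\end{theorem}

Part (b) cannot be improved, since quantum theory satisfies its hypotheses. In quantum theory the value $\lambda=\mu=1/\sqrt2$ is equivalent to Tsirelson's bound \cite{WPF}. Here the same value appears as a degree of incompatibility that other theories must reach.

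For the proof we need a way of building incompatibility witnesses on many copies. For a vector $W$ let $\|W\|$ be the maximum of $F(W)$ over all binary observables. The maximum exists because these are compact under pointwise convergence. Following \cite{Jencova,BJN}, a \emph{witness} is a triple $(\rho,Y,Z)$ in which $\rho$ is a state and $\rho\pm Y\pm Z\geq0$ for all four choices of signs. We define its \emph{profile} by
\begin{equation*}
P(a,b)=\half\big(\|aY+bZ\|+\|aY-bZ\|\big).
\end{equation*}
By a \emph{gauge} we mean a nonnegative function on $[0,\infty)^2$ that is convex, homogeneous of degree one, and nondecreasing in each variable. Profiles are gauges, since they are convex and even in each variable. A gauge is \emph{attainable} if it is bounded above by the profile of a witness on some system of PT.

\begin{proposition}\label{prop:calculus}
Let PT be as in Theorem \ref{th:all}.

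(1) If $N$ is attainable and $(\lambda,\mu)\in J^{(2)}_{PT}$, then
\begin{equation}\label{eq:witness}
\lambda N(1,0)+\mu N(0,1)\leq1 .
\end{equation}

(2) $L_\theta(a,b)=\theta a+(1-\theta)b$ is attainable for $0\leq\theta\leq1$.

(3) If $N_0,N_1,N_2$ are attainable, then so is the gauge $N_0\big(N_1(a,b),N_2(a,b)\big)$.
\end{proposition}

\begin{proof}
We first remove biases. Given a witness $(\rho,Y,Z)$, put $\hat\rho=\rho\otimes\half(r_++r_-)$, and put $\hat W=W\otimes\half(r_+-r_-)$ for $W$ in the span of $Y$ and $Z$. Since
\begin{equation*}
\hat\rho+\hat W=\half(\rho+W)\otimes r_++\half(\rho-W)\otimes r_-,
\end{equation*}
the triple $(\hat\rho,\hat Y,\hat Z)$ is a witness. If $F(W)=\|W\|$, then $B=F\otimes R$ is a binary observable and
\begin{equation}\label{eq:balanced}
B(\hat W)=\|W\|,\quad B(\hat\rho)=0,\quad u(\hat W)=0 .
\end{equation}

(1) Take the observables \eqref{eq:balanced} for $W=Y$ and $W=Z$, and let $M$ be a joint observable of their noisy versions. Trivial observables vanish on $\hat Y$ and $\hat Z$, so
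\begin{equation*}
0\leq\sum_{j,k=\pm1}M_{jk}(\hat\rho-j\hat Y-k\hat Z)=1-\lambda\|Y\|-\mu\|Z\| .
\end{equation*}

(2) Take $Y=\theta r_+$, $Z=(1-\theta)r_-$ and $\rho=Y+Z$. Evaluate $u$ on $aY+bZ$ and $R$ on $aY-bZ$.

(3) Let $(\rho_i,Y_i,Z_i)$ be a witness whose profile $P_i$ dominates $N_i$. Put $\rho=\hat\rho_1\otimes\hat\rho_2\otimes\rho_0$ and
\begin{equation*}
\Lambda(T_1,T_2)=T_1\otimes\hat\rho_2\otimes Y_0+\hat\rho_1\otimes T_2\otimes Z_0 .
\end{equation*}
Expanding the products shows that $\rho+\Lambda(T_1,T_2)$ equals
\begin{equation*}
\tfrac14\sum_{j,k=\pm1}(\hat\rho_1+jT_1)\otimes(\hat\rho_2+kT_2)\otimes(\rho_0+jY_0+kZ_0).
\end{equation*}
This is positive whenever $T_i=\pm\hat Y_i\pm\hat Z_i$. Hence $\rho$, $Y=\Lambda(\hat Y_1,\hat Y_2)$ and $Z=\Lambda(\hat Z_1,\hat Z_2)$ form a witness.

Fix $a,b$ and $\sigma=\pm1$. For $i=1,2$ put $W_i=aY_i+\sigma bZ_i$ and $w_i=\|W_i\|$, and take $B_i$ as in \eqref{eq:balanced}. Let $F_{jk}$ be a binary observable attaining the norm of $jw_1Y_0+kw_2Z_0$. The binary observable
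\begin{equation*}
\tfrac14\sum_{j,k=\pm1}(u+jB_1)\otimes(u+kB_2)\otimes F_{jk},
\end{equation*}
evaluated on $aY+\sigma bZ=\Lambda(\hat W_1,\hat W_2)$, gives
\begin{equation*}
\tfrac14\sum_{j,k=\pm1}\|jw_1Y_0+kw_2Z_0\|=P_0(w_1,w_2).
\end{equation*}
Average over $\sigma$. By convexity and monotonicity of $P_0$, the new profile is at least $P_0(P_1,P_2)\geq N_0(N_1,N_2)$.
\end{proof}

Operationally, two systems are measured first, and their outcomes decide what is measured on the third. This is a version, for witnesses, of the nesting of random access codes in \cite{IC}. Since $L_1=a$ and $L_0=b$, parts (2) and (3) also allow us to exchange the variables and to take convex combinations of attainable gauges.

We now identify the structure that drives the polytope case. Say that an effect $f$ \emph{separates} a pair $(x,y)$ of vectors in $C$ if $f(x)=u(x)$ and $f(y)=0$. A \emph{fork} consists of two decompositions $x+y=x'+y'$ in $C$, two effects $f,f'$ separating $(x,y)$, and an effect $g$ separating $(x',y')$, such that
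\begin{equation*}
f(x')\neq f'(x').
\end{equation*}
There are no forks in quantum theory, where $f-f'$ must annihilate the support of $x+y$.

\begin{proposition}\label{prop:fork}
Every polytope that is not a simplex contains a fork.
\end{proposition}

\begin{proof}
Suppose that $K$ is such a polytope and has no fork. We identify each facet with the effect $e$ that vanishes on it and has maximum $1$. These effects span the dual of $V$, and $C$ is the set on which they are all nonnegative. Let $T(e)$ be the face of $K$ on which $e=1$. Two facets are adjacent if they meet in a face of codimension two.

\emph{Step 1. If $e_1,e_2$ are adjacent and $e_2$ does not vanish identically on $T(e_1)$, then $T(e_1)\subseteq T(e_2)$.}

Take $\omega$ in the relative interior of the common face of the two facets. Every other facet effect is strictly positive at $\omega$. Thus, if $e_1(v)\geq0$ and $e_2(v)\geq0$, then $v+\ell\omega\in C$ for large $\ell$.

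Let $t$ maximise $e_2$ on $T(e_1)$, and put $\beta=e_2(t)>0$. As $K$ has finitely many vertices, $e_1+\eta e_2$ attains its maximum over $K$ at $t$ for small $\eta>0$. Hence
\begin{equation*}
f=e_1,\qquad f'=\frac{e_1+\eta e_2}{1+\eta\beta}
\end{equation*}
are effects that separate $(x,y)=(t,\ell\omega)$. Their difference is a nonzero multiple of $\beta e_1-e_2$.

If $\beta<1$, choose $t'\in T(e_2)$ and put
\begin{equation*}
x'=\beta t',\quad y'=t-\beta t'+\ell\omega,\quad g=e_2 .
\end{equation*}
Then $e_2(y')=0$ and $e_1(y')>0$, so $y'\in C$ for large $\ell$. Also $(\beta e_1-e_2)(x')=\beta(\beta e_1(t')-1)<0$. This is a fork, so we must have $\beta=1$.

If now some $t'\in T(e_1)$ had $e_2(t')<1$, then
\begin{equation*}
x'=t',\quad y'=t-t'+\ell\omega,\quad g=e_1
\end{equation*}
would give a fork, because $e_1(y')=0$, $e_2(y')>0$ and $(e_1-e_2)(x')>0$. This proves Step 1.

\emph{Step 2. For any facets $e,e'$, either $T(e)=T(e')$ or $e$ vanishes on $T(e')$.}

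The facets that miss a given vertex $t$ are connected under adjacency. Indeed, in the polar polytope they are the vertices at which a certain linear function is not maximal. From each of them a descending edge path leads to the face where the function is minimal, and the graph of that face is connected.

Suppose that $e$ does not vanish on $T(e')$, so that $e(t)>0$ for a vertex $t\in T(e')$. Applying Step 1 along a chain of facets from $e'$ to $e$, all missing $t$, gives $T(e')\subseteq T(e)$. Now $t\in T(e)$ and $e'(t)>0$, and the reverse inclusion follows in the same way.

\emph{Step 3. Construction of a fork.}

Choose points $t_1,\dots,t_m$, one from each of the distinct faces $T(e)$. By Step 2 each facet effect equals $1$ at exactly one $t_j$ and vanishes at the others. We call $j$ its class. Let $U$ be the span of the $t_j$. A vector $v$ lies in $U$ exactly when $e(v)$ depends only on the class of $e$. If $U=V$, each class has one member and $K$ has $\dim V$ facets, which makes it a simplex. Hence $U\neq V$.

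The point $o=\frac1m\sum_jt_j$ is interior to $K$, as $e(o)=1/m$ for all facets. Let $U_0$ be the span of the differences $t_i-t_j$, and let $\mathcal A$ be the space of affine functions vanishing on $U_0$. Since $U\neq V$, it contains nonconstant functions. Among the $g\in\mathcal A$ with $\min_Kg=0$ and $\max_Kg=1$, choose one for which $\tau=g(o)$ is least. Then $0<\tau<1$. Take a state $t'$ with $g(t')=1$.

By minimality, every nonnegative $h\in\mathcal A$ satisfies
\begin{equation*}
h(o)\geq\tau\max_Kh+(1-\tau)\min_Kh\geq\tau h(t').
\end{equation*}
Farkas' lemma gives $o-\tau t'\in C+U_0$. So there are $y'\in C$ and $\rho\in o+U_0$ with $\rho=\tau t'+y'$. As $g(\rho)=\tau$, the effect $g$ separates $(x',y')$ with $x'=\tau t'$. Moreover $\rho\in U\cap C$, so $\rho=\sum_ic_it_i$ with $c_i\geq0$.

Every state in $U$ has $g=\tau$, so $t'\notin U$. Thus two facet effects $f,f'$ of the same class $j$ differ at $t'$. Both separate $(c_jt_j,\sum_{i\neq j}c_it_i)$. This is a fork, a contradiction.
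\end{proof}

A fork may violate classicality very weakly. We amplify it by the series--parallel method of Moore and Shannon \cite{MS}. This step is in the spirit of the distillation of boxes with perfect correlations \cite{BS,Brito}.

\begin{proof}[Proof of Theorem \ref{th:binary}(a)]
Take a fork, scaled so that $\rho=x+y$ is a state. Put $X_0=x-y$ and $X_1=x'-y'$. Then $\rho$ and
\begin{equation}\label{eq:YZ}
Y=\half(X_0+X_1),\qquad Z=\half(X_0-X_1)
\end{equation}
form a witness. The binary observables $F=2f-u$ and $G=2g-u$ satisfy $F(X_0)=G(X_1)=1$. Evaluating $F$ on $aY+bZ$ and $G$ on $aY-bZ$ shows that the profile is at least $L_\theta$, with
\begin{equation*}
\theta=\half+\tfrac14\big(F(X_1)+G(X_0)\big)\in[0,1].
\end{equation*}
Replacing $f$ by $f'$ changes $\theta$ by $(f'-f)(x')\neq0$. So one attainable gauge dominates both $L_\alpha$ and $L_\beta$, for some $0\leq\alpha<\beta\leq1$.

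If $N\geq L_\theta$ and $N'\geq L_{\theta'}$, then
\begin{align*}
N\big(N'(a,b),b\big)&\geq L_{\theta\theta'}(a,b),\\
N\big(a,N'(a,b)\big)&\geq L_{1-(1-\theta)(1-\theta')}(a,b).
\end{align*}
By Prop.~\ref{prop:calculus}, for all $n,m\geq1$ there is an attainable $N$ that dominates $L_\theta$ both for $\theta=1-(1-\alpha^n)^m$ and for $\theta=1-(1-\beta^n)^m$. In particular,
\begin{equation*}
N(1,0)\geq1-(1-\beta^n)^m,\qquad N(0,1)\geq(1-\alpha^n)^m .
\end{equation*}
Choose $\alpha<\gamma<\beta$ and $m=\lceil\gamma^{-n}\rceil$. As $n\to\infty$, we have $m\beta^n\to\infty$ and $m\alpha^n\to0$, so both bounds tend to $1$. Then \eqref{eq:witness} gives $\lambda+\mu\leq1$.
\end{proof}

For part (b) the symmetric case rests on Auerbach's choice of a basis with maximal determinant. In the smooth case we accumulate many small steps. Each step is tuned so that it trades one observable against the other at exactly the quantum rate.

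\begin{proof}[Proof of Theorem \ref{th:binary}(b)]
Suppose first that $K$ is symmetric about $\rho$. Then $K-\rho$ is the unit ball of a norm $|\cdot|$ on $\ker u$, and $\|W\|\geq|W|$ there. Fix a plane in $\ker u$, and let $X_0,X_1$ maximise the determinant among pairs in its unit ball. Normalise the maximum to $1$. Then $|\det(W,W')|\leq|W|\,|W'|$ throughout the plane.

With $Y,Z$ as in \eqref{eq:YZ}, the triple $(\rho,Y,Z)$ is a witness and $|\det(Y,Z)|=\half$. Hence
\begin{equation*}
|aY\pm bZ|\;|bY\mp aZ|\geq\half(a^2+b^2).
\end{equation*}
The inequality of arithmetic and geometric means now gives
\begin{equation*}
\half\big(P(a,b)+P(b,a)\big)\geq\sqrt{\half(a^2+b^2)}
\end{equation*}
for the profile $P$. Write $H_\theta(a,b)=\sqrt{\theta a^2+(1-\theta)b^2}$. We have shown that $H_{1/2}$ is attainable, and so are $H_0=L_0$ and $H_1=L_1$. Since $H_{1/2}(H_\theta,H_{\theta'})=H_{(\theta+\theta')/2}$, the gauge $H_\theta$ is attainable for every dyadic $\theta\in[0,1]$. By \eqref{eq:witness}, $\lambda\sqrt\theta+\mu\sqrt{1-\theta}\leq1$ for these $\theta$, and so $\lambda^2+\mu^2\leq1$.

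Suppose next that $K$ has a $C^2$ boundary and dimension $d\geq2$. Its Gauss map is $C^1$ and onto the sphere. By Sard's theorem it has two opposite regular values. We can therefore choose affine coordinates $(z,y)\in\mathbb R\times\mathbb R^{d-1}$ such that $|z|\leq1$ on $K$, with equality only at $(\pm1,0)$. Near these two points $K$ is given by
\begin{equation}\label{eq:caps}
\pm z\leq1-\half\langle y,Q_\pm y\rangle+o(|y|^2),
\end{equation}
with $Q_\pm$ positive definite. A linear change of $y$ makes both matrices diagonal. Let $1/c_\pm$ be their first entries, and rescale $y_1$ so that the weights $p_\pm=1/(2c_\pm)$ sum to $1$. Let $v\in\ker u$ be the unit vector in the $y_1$ direction.

By \eqref{eq:caps}, for small $\epsilon>0$ there are states $x_\pm$ with
\begin{equation*}
y=0,\qquad\pm z=1-\half c_\pm\epsilon^2+o(\epsilon^2),
\end{equation*}
such that $x_\pm+\sigma\epsilon c_\pm v\in K$ for $\sigma=\pm1$. Put
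\begin{equation*}
\rho=p_+x_++p_-x_-,\quad Y=p_+x_+-p_-x_-,\quad Z=\epsilon v .
\end{equation*}
This is a witness, because the choice of weights gives
\begin{equation*}
\rho\pm Y+\sigma Z=2p_\pm(x_\pm+\sigma\epsilon c_\pm v).
\end{equation*}
Let $P_\epsilon$ be its profile.

Again by \eqref{eq:caps}, the maximum and minimum of $z+\tau y_1$ on $K$ are $\pm(1+\half c_\pm\tau^2)+o(\tau^2)$. Let $F_\tau$ be this function, shifted and rescaled to have range $[-1,1]$. For $\tau=O(\epsilon)$ we have
\begin{equation*}
\pm F_\tau(x_\pm)=1-\half c_\pm(\tau^2+\epsilon^2)+o(\epsilon^2).
\end{equation*}
Using $p_\pm c_\pm=\half$, we find
\begin{align*}
F_\tau(Y)&=1-\half(\tau^2+\epsilon^2)+o(\epsilon^2),\\
F_\tau(Z)&=\tau\epsilon+o(\epsilon^2).
\end{align*}
Fix $0<w<1$. The choices $\tau=0$ and $\tau=\pm\epsilon/w$ give
\begin{equation}\label{eq:step}
\begin{split}
P_\epsilon(1,0)&\geq1-\half\epsilon^2+o(\epsilon^2),\\
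P_\epsilon(w,1)&\geq w+\frac{1-w^2}{2w}\,\epsilon^2+o(\epsilon^2).
\end{split}
\end{equation}

Now let $\Gamma(w)$ be the supremum of $N(1,0)$ over attainable $N$ with $N(0,1)\geq w$. By Prop.~\ref{prop:calculus}, $\Gamma$ is concave and $1-w\leq\Gamma(w)\leq1$. If $N$ is attainable with $N(0,1)\geq w$, then $P_\epsilon(N(a,b),b)$ is attainable too. Its value at $(1,0)$ is $P_\epsilon(1,0)N(1,0)$, and its value at $(0,1)$ is at least $P_\epsilon(w,1)$. Thus \eqref{eq:step} implies
\begin{equation*}
\Gamma\Big(w+\frac{1-w^2}{2w}\epsilon^2+o(\epsilon^2)\Big)\geq\big(1-\half\epsilon^2+o(\epsilon^2)\big)\Gamma(w).
\end{equation*}
Letting $\epsilon\to0$, we see that the right derivative obeys
\begin{equation*}
\frac{\Gamma'(w)}{\Gamma(w)}\geq-\frac{w}{1-w^2}.
\end{equation*}
The function $\Gamma$ is locally Lipschitz on $(0,1)$ and tends to $1$ as $w\to0$. Integration gives $\Gamma(w)\geq\sqrt{1-w^2}$. By \eqref{eq:witness}, $\lambda\sqrt{1-w^2}+\mu w\leq1$ for all $0<w<1$, and so $\lambda^2+\mu^2\leq1$.
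\end{proof}

We note that the smooth case used only the two caps \eqref{eq:caps}, whatever the shape of the rest of the boundary. Also, $K$ need not itself be a state space of the theory. It suffices to have a system $K'$ and affine maps $K\to K'\to K$ composing to the identity, since these carry witnesses from $K$ to $K'$ without lowering their profiles. This covers cones and cylinders over the bodies in Theorem~\ref{th:binary}.

Part (a) applies to all polygons other than the triangle, odd or even, regular or not. It also applies to any polyhedral approximation of the Bloch ball, however fine. Once such a system can be combined with copies of itself, the theory contains binary pairs arbitrarily close to maximal incompatibility. No choice of composition rule can prevent this, because our witnesses consist of mixtures of product states and our observables of adaptive local measurements.

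Composition cannot be dropped from Theorem~\ref{th:binary}. Let $S$ be a triangle with centre $o$, let $0<\eta<1$, and let $K$ be any non-classical state space with
\begin{equation*}
o+\eta(S-o)\subseteq K\subseteq S .
\end{equation*}
A binary observable $F$ on $K$ satisfies $|F|\leq(2-\eta)/\eta$ on $S$. For $\lambda=\eta/(2-\eta)$, any two observables $\lambda F$ and $\lambda G$ therefore extend to the classical system $S$ and are jointly measurable. The same holds for $K$ combined with a classical register, by treating each position separately. The theory consisting of these systems has $J_{PT}=\triangle$, since the proof of Theorem~\ref{th:all} needs only registers. Yet $(\lambda,\lambda)\in J^{(2)}_{PT}$, and $\lambda$ can be arbitrarily close to $1$. Without (iii), a theory can thus have the minimal region $J_{PT}$ while its binary observables are far less incompatible than quantum ones.

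Two questions are left open. We have not proved Theorem~\ref{th:binary}(b) for every non-classical state space. For instance, our proof does not cover the Reuleaux triangle, where each curved boundary point faces a corner. Nor have we compared smooth or symmetric theories with quantum theory for a fixed number of outcomes greater than two. Positive answers would show that, among composable theories with a finite-dimensional non-classical system, none is less incompatible than quantum theory for any number of outcomes.

\begin{thebibliography}{99}

\bibitem{Barrett} J.~Barrett, Phys. Rev. A {\bf 75} (2007) 032304.

\bibitem{BBLW} H.~Barnum, J.~Barrett, M.~Leifer and A.~Wilce, Phys. Rev. Lett. {\bf 99} (2007) 240501.

\bibitem{ALPP} G.~Aubrun, L.~Lami, C.~Palazuelos and M.~Pl\'avala, Geom. Funct. Anal. {\bf 31} (2021) 181.

\bibitem{BHSS} P.~Busch, T.~Heinosaari, J.~Schultz and N.~Stevens, EPL {\bf 103} (2013) 10002; arXiv:1210.4142.

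\bibitem{HSTZ} T.~Heinosaari, J.~Schultz, A.~Toigo and M.~Ziman, Phys. Lett. A {\bf 378} (2014) 1695; arXiv:1312.3499.

\bibitem{Plavala} M.~Pl\'avala, Phys. Rev. A {\bf 94} (2016) 042108; arXiv:1608.05614.

\bibitem{JP} A.~Jen\v{c}ov\'a and M.~Pl\'avala, Phys. Rev. A {\bf 96} (2017) 022113; arXiv:1703.09447.

\bibitem{BJN} A.~Bluhm, A.~Jen\v{c}ov\'a and I.~Nechita, Commun. Math. Phys. {\bf 393} (2022) 1125; arXiv:2011.06497.

\bibitem{ALPSW} G.~Aubrun, L.~Lami, C.~Palazuelos, S.~J.~Szarek and A.~Winter, Commun. Math. Phys. {\bf 375} (2020) 679.

\bibitem{JGBB} P.~Janotta, C.~Gogolin, J.~Barrett and N.~Brunner, New J. Phys. {\bf 13} (2011) 063024; arXiv:1012.1215.

\bibitem{DFK} S.~Designolle, M.~Farkas and J.~Kaniewski, New J. Phys. {\bf 21} (2019) 113053; arXiv:1906.00448.

\bibitem{WPF} M.~M.~Wolf, D.~P\'erez-Garc\'ia and C.~Fern\'andez, Phys. Rev. Lett. {\bf 103} (2009) 230402.

\bibitem{Jencova} A.~Jen\v{c}ov\'a, Phys. Rev. A {\bf 98} (2018) 012133; arXiv:1705.08008.

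\bibitem{IC} M.~Paw{\l}owski, T.~Paterek, D.~Kaszlikowski, V.~Scarani, A.~Winter and M.~\.Zukowski, Nature {\bf 461} (2009) 1101.

\bibitem{MS} E.~F.~Moore and C.~E.~Shannon, J. Franklin Inst. {\bf 262} (1956) 191.

\bibitem{BS} N.~Brunner and P.~Skrzypczyk, Phys. Rev. Lett. {\bf 102} (2009) 160403; arXiv:0901.4070.

\bibitem{Brito} S.~G.~A.~Brito, M.~G.~M.~Moreno, A.~Rai and R.~Chaves, Phys. Rev. A {\bf 100} (2019) 012102; arXiv:1903.09289.

\end{thebibliography}

\end{document}
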